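# Macroscopic entanglement jumps at positive temperature in a frustrated Heisenberg bilayer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spin-½ frustrated Heisenberg bilayer in $d\ge2$ dimensions. We prove that its concurrence has a macroscopic jump at all sufficiently low temperatures, including $T=0$, and in an open range of couplings in which no exact solution is available. On one side of the transition the rung pairs are almost maximally entangled and all other pairs are separable. On the other side the rung pairs are separable and the spins on neighbouring rungs are entangled. For $T=0$ or $d\ge3$, the staggered magnetization jumps at the same point. We also prove that, in the fully frustrated model, heating alone can drive the transition, so that the rung concurrence falls discontinuously from nearly one to zero.

Two spins in a magnet are entangled if their reduced state is not a mixture of product states. The amount of entanglement depends on the exchange couplings, the field and the temperature, and it can be singular at a phase transition. Bose and Chattopadhyay [1] showed that it jumps at first order quantum phase transitions in several frustrated models, among them a two-leg ladder. They proposed the effect as an entanglement switch and raised the question of its behaviour at finite temperature and in two dimensions. Further ground-state examples followed [2], as did a general relation between the two kinds of discontinuity [3]. That relation presupposes the transition and excludes certain cancellations by hypothesis.

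The examples of Ref. [1] rest on exactly known ground states. In a ladder, moreover, no jump survives at $T>0$, because the Gibbs state of a finite-range chain is unique and varies continuously with the parameters [4]. The natural next model is the frustrated bilayer, in which the same rungs occupy a square or hypercubic lattice. It is called fully frustrated when its intralayer and diagonal couplings are equal, and the total spin of every rung is then conserved. In that case the $T=0$ transition from rung singlets to a spin-1 antiferromagnet was described by Müller-Hartmann et al. [5], for a model with the same rung-spin Hamiltonian. Stapmanns et al. [6] found numerically that the transition remains first order at $T>0$ and away from full frustration. To our knowledge neither finding has been proved. Quantum Pirogov–Sinai theory [7] does not apply, since the antiferromagnetic phase is gapless. Related rigorous results concern classical diluted magnets [8], large quantum spins [9], and staggered order in a diluted quantum XY model [10].

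In this paper we report two results. The first establishes the transition and its entanglement jumps at low temperature and near full frustration. The second shows that temperature itself can operate the switch. We use the chessboard estimates and exponential localization of Fröhlich and Lieb [11,12], and a forbidden-gap argument of the kind introduced by Kotecký and Shlosman [13]. The model-specific input is a lower bound on the energy of a singlet–triplet interface. This energy is positive because of quantum fluctuations, and we can bound it without knowing the antiferromagnetic ground state.

We measure the entanglement of two spins $a,b$ by the concurrence [14]. In a rotation invariant state it is

$$C=\max\{0,\,-2\langle\mathbf S_a\cdot\mathbf S_b\rangle-\tfrac12\}.\tag{1}$$

The rungs occupy the torus $(\mathbb Z/L\mathbb Z)^d$, where $d\ge2$, $L$ is a multiple of 4, and $N=L^d$. Rung $x$ carries two spins ½. Put

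$$\mathbf M_x=\mathbf S_{x,1}+\mathbf S_{x,2},\qquad \mathbf D_x=\mathbf S_{x,1}-\mathbf S_{x,2},\qquad n_x=\mathbf S_{x,1}\cdot\mathbf S_{x,2}+\tfrac34 .$$

Thus $n_x$ projects on the triplet, and $\mathbf M_x$ is a spin 1 on the triplet and zero on the singlet. Each component of $\mathbf D_x$ has norm one and satisfies $D^\alpha_xn_x=(1-n_x)D^\alpha_x$. The Hamiltonian is

$$H=R\sum_xn_x+\sum_{\langle xy\rangle}\big(\mathbf M_x\cdot\mathbf M_y+\delta\,\mathbf D_x\cdot\mathbf D_y\big).\tag{2}$$

Up to a constant, this is the Heisenberg model with rung coupling $R$, intralayer coupling $1+\delta$ and diagonal coupling $1-\delta$. For $\delta\ne0$ the $n_x$ are not conserved, and the product of rung singlets is not an eigenstate.

By a *Gibbs state* we mean any limit point, as $L\to\infty$, of the thermal states on the torus. At $T=0$ we use the uniform mixture of the ground states. Gibbs states are invariant under spin rotations, lattice symmetries and exchange of the layers. We write $f(R,\delta,T)$ for the free energy per rung, $n=\langle n_x\rangle$ for the triplet density, and $m^2$ for any limit point of $N^{-2}\langle(\sum_x(-1)^x\mathbf M_x)^2\rangle$. Let $-R_0$ be the ground state energy per site of the spin-1 Heisenberg antiferromagnet on $\mathbb Z^d$, and set

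$$C_d=\frac{R_0-d}{2d}.$$

We shall see that $C_d\ge1/(16d^2)$. The numerical value $R_0\simeq2.328$ for $d=2$ [5,6] gives $C_2\simeq0.082$.

**First result.** *Let $d\ge2$ and $0<\varepsilon<C_d$. There are $\delta_0,T_0>0$ and a continuous function $R_c(\delta,T)$ on $|\delta|\le\delta_0$, $0\le T\le T_0$, with $R_c(0,0)=R_0$, such that $\partial f/\partial R$ jumps by at least $1-\varepsilon$ at $R_c$ and every Gibbs state has the following properties.*

*(a) For $R>R_c$, the rung pairs have $C\ge1-\varepsilon$, every other pair has $C=0$, and $m^2\le\varepsilon$.*

*(b) For $R<R_c$, the rung pairs have $C=0$, and any two spins on neighbouring rungs have $|C-C_d|\le\varepsilon$. If $T=0$ or $d\ge3$, then also $m^2\ge1/20$.*

The proof gives an explicit condition for the jump on the rungs. Define

$$z=14d\sqrt{|\delta|}+16e^{-1/(64dT)},\qquad \eta=540\,d\,z.\tag{3}$$

Whenever $\eta\le1/4$, the rung concurrence is zero below $R_c$ and at least $1-2\eta$ above it.

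**Second result.** *Let $d\ge2$ and $\delta=0$. There are $T_1,c>0$ such that $R_c(0,T)$ is strictly increasing on $[0,T_1]$ and*

$$R_c(0,T)\ge R_0+cT^{d+1}.\tag{4}$$

*Hence each $R$ with $R_0<R<R_c(0,T_1)$ has a unique transition temperature $T_*\in(0,T_1)$. The rung concurrence is at least $1-2\eta$ for $T<T_*$ and is zero for $T_*<T\le T_1$. The latent heat per rung is at least $cT_*^{d+1}$.*

For $d=2$, the power in (4) is the one predicted by the spin-wave argument of Ref. [6].

In the proofs we take $\delta\ge0$, since exchanging the two spins on every odd rung reverses its sign. Constants depend only on $d$.

We begin with two energy estimates for the Hamiltonian $H_0$ obtained by setting $\delta=0$. For a pattern $\sigma\in\{0,1\}^N$, let $E(\sigma)$ be the lowest energy in the sector $n_x=\sigma_x$, and let $E_0=\min_\sigma E(\sigma)$. The all-singlet sector has energy zero.

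In the all-triplet sector, pair the rungs along one lattice direction. Give each pair the state $\sqrt{1-p}\,|1,-1\rangle-\sqrt p\,|0,0\rangle$, with the first entry on the even sublattice. The exchange energy per pair is

$$-(1-p)-2\sqrt{p(1-p)}-(2d-1)(1-p)^2\le-2d+(4d-1)p-2\sqrt{p(1-p)}.$$

For $p=t^2/(1+t^2)$ and $t=1/(4d)$, the right side is $-2d-t(1+t)/(1+t^2)\le-2d-t$. With $\gamma=1/(8d)$, it follows that $R_0\ge d+\gamma$ and

$$E_0\le\min\{0,N(R-d-\gamma)\}\le\tfrac12N(R-d-\gamma).\tag{5}$$

The second estimate is Anderson's star bound [15]. Addition of angular momenta gives, for any $k$ rungs $y$ other than $x$,

$$\mathbf M_x\cdot\sum_y\mathbf M_y\ge-(k+1).\tag{6}$$

Consider the *slab pattern*, in which $\sigma$ has the period $1,1,0,0$ along one direction and is constant along the others. It has $N/2$ triplets, each with $2d-1$ triplet neighbours. Summing (6) over the triplets counts each bond twice, so the energy is at least $N(R-d)/2$. Comparison with (5) gives, for every $R$,

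$$E(\text{slab})-E_0\ge\tfrac12\gamma N.\tag{7}$$

We next pass from this one pattern to all patterns. Rotate both spins of every odd rung by $\pi$ about the second spin axis. This leaves the $n_x$ unchanged and turns each bond term of (2) into

$$-\sum_AA_xA_y,\qquad A\in\{M^1,\ iM^2,\ M^3,\ \sqrt\delta D^1,\ i\sqrt\delta D^2,\ \sqrt\delta D^3\}.\tag{8}$$

All these matrices are real. Across a plane bisecting bonds, the Hamiltonian therefore has the form $H_+\otimes1+1\otimes H_+-\sum A\otimes A$ with $H_+$ real. For any real function $G$ of the $n_x$ in one half, Trotter's formula writes $\mathrm{Tr}[(G\otimes G)e^{-H/T}]$ as a limit of sums of squares of real numbers. The joint distribution $P$ of the commuting observables $n_x$ is thus reflection positive, whether or not they commute with $H$.

Divide the bonds into $2d$ *classes*, according to their direction and the parity of their position along that direction. Each class consists of $N/2$ bonds and covers every rung once. Suppose that, for some bonds $b$ of one class, we are given events $\mathcal A_b$ depending only on the two $n_x$ of $b$. The chessboard estimate [11,12] states that

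$$P\Big(\bigcap_b\mathcal A_b\Big)\le\prod_bP(\mathcal A_b^\sharp)^{2/N},\tag{9}$$

where $\mathcal A_b^\sharp$ is the event that the reflected copy of $\mathcal A_b$ occurs on every bond of the class.

Call a bond a *wall* if $n_x\ne n_y$, and let $K$ count the walls in a fixed class. Apply (9) at $\delta=0$ to the events that specify a pattern $\sigma$ bond by bond. A wall reflects into a slab pattern, and we bound the remaining factors by one. Since $-T\ln P(\sigma)\to E(\sigma)-E_0$ as $T\to0$, Eq. (7) yields

$$H_0\ge E_0+\gamma K.\tag{10}$$

In particular, only the two constant patterns can attain $E_0$, so $f(R,0,0)=\min\{0,R-R_0\}$. Taking $R=R_0$ shows that the energy per rung $e_0$ of $H_0$, in any translation invariant state and for any $R$, satisfies

$$e_0\ge(R-R_0)\,n.\tag{11}$$

We now restore $\delta$ and the temperature, assuming from here on that $\eta\le1/4$. The operator $V=H-H_0$ changes $K$ by at most two, and $\|V\|\le3d\delta N\le\gamma N/16$. Let $\psi$ be a normalized eigenvector of $H$ with energy $E\le E_0+\gamma N/16$. Let $\Pi_k$ project on $K\ge k$, and put $a_k=\|\Pi_k\psi\|$. For $k\ge N/4$, Eq. (10) and the eigenvalue equation give

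$$\frac{\gamma N}8a_k^2\le\langle\Pi_k\psi,(H-E)\Pi_k\psi\rangle=-\langle\Pi_k\psi,V(\Pi_{k-2}-\Pi_k)\psi\rangle\le3d\delta N\,a_ka_{k-2}.$$

Hence $a_k\le192d^2\delta\,a_{k-2}$. Iterating $N/8$ times gives $a_{N/2}^2\le(192d^2\delta)^{N/4}$.

The operator $V$ has zero expectation in every sector $\sigma$, so the partition function is at least $e^{-E_0/T}$. The eigenvectors with $E>E_0+\gamma N/16$ therefore have total thermal weight at most $4^Ne^{-\gamma N/(16T)}$. Adding the two contributions, we obtain

$$P(K=N/2)^{2/N}\le\sqrt{192d^2\delta}+16e^{-\gamma/(8T)}\le z.\tag{12}$$

By (9), any $k$ given bonds of one class are all walls with probability at most $z^k$. This holds uniformly in $R$ and $L$, and also at $T=0$.

A Peierls argument now controls distant rungs. Suppose first that $x$ and $y$ differ in one coordinate. Join them by a straight segment $I$ with fewer than $L$ bonds, and work in a coordinate plane containing $I$. The edges dual to the walls in this plane decompose into simple cycles. If $n_x\ne n_y$, one such cycle, of length $k\ge4$, crosses $I$ an odd number of times.

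This cycle must cross one of the first $k$ or last $k$ bonds of $I$. Otherwise $2k<L$, so the cycle is contractible and crosses the closed lattice line through $x$ and $y$ an even number of times. All those crossings would lie in $I$, which is a contradiction.

There are consequently at most $2k\,3^{k-1}$ possible cycles of length $k$. Each crosses at least $k/4$ bonds of a single class. Since $3z^{1/4}\le1/2$,

$$P(n_x\ne n_y)\le\frac23\sum_{k\ge4}k\,(3z^{1/4})^k\le540z.$$

Any two rungs are joined by at most $d$ straight segments. Using $\langle n_x\rangle=\langle n_y\rangle$, we conclude that

$$\langle n_x(1-n_y)\rangle\le\eta/2\qquad\text{for all }x,y.\tag{13}$$

To deduce a transition we use the standard variational description of equilibrium [16]. An *equilibrium state* is a translation invariant state that minimizes $e-Ts$, where $e$ and $s$ are the energy and entropy per rung. The minimum is $f$, which is jointly continuous in its arguments and concave in $R$. Gibbs states are equilibrium states. So are the ergodic components of an equilibrium state, and limits of equilibrium states as the parameters vary. The density $n$ of an equilibrium state lies between the one-sided $R$-derivatives of $f$.

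Take a value of $R$ at which $f$ is differentiable. All ergodic components of a Gibbs state then have the same density $n=\partial f/\partial R$. Averaging (13) over $x,y$ in a large cube gives $n(1-n)\le\eta/2$, so that $n\le\eta$ or $n\ge1-\eta$. The derivative is nonincreasing, with limits 1 and 0 as $R\to-\infty$ and $R\to+\infty$. There is therefore a unique $R_c$ such that every equilibrium state satisfies

$$n\ge1-\eta\quad(R<R_c),\qquad n\le\eta\quad(R>R_c).\tag{14}$$

At $R_c$, equilibrium states of both kinds exist.

The inequality $R<R_c$ holds exactly when some chord of $f$ to the right of $R$ has slope greater than ½. This is an open condition on $(\delta,T)$, and the same is true for $R>R_c$. Thus $R_c$ is continuous, and (10) gives $R_c(0,0)=R_0$.

We can now compute the concurrences. By (1), a rung pair has $C=\max\{0,1-2n\}$, so (14) gives the stated jump.

Let $R>R_c$, and let $X=\mathbf S_a\cdot\mathbf S_b$ with $a$ on rung $x$ and $b$ on another rung. Then $(1-n_x)X(1-n_x)=0$, and the Schwarz inequality gives $|\langle X\rangle|\le2\|X\|\sqrt n\le\frac32\sqrt\eta$. For $\eta\le1/36$, all these pairs have $C=0$. Also $m^2\le\langle\mathbf M_x^2\rangle=2n\le2\eta$. This proves (a).

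Let $R<R_c$, and put $w=-d\langle\mathbf M_x\cdot\mathbf M_y\rangle$ for neighbouring rungs. Equation (11) gives $w\le R_0$. The spin-1 ground state is a trial state for $H$, so $f\le R-R_0$. Since $s\le\ln4$, we obtain

$$R_0-|R_c|\eta-3d\delta-T\ln4\le w\le R_0.$$

The identity $n_x\mathbf D_xn_x=0$ gives $|\langle\mathbf D_x\cdot\mathbf D_y\rangle|\le6\sqrt\eta$, as above. By layer symmetry, the intralayer and diagonal correlations are $\frac14(\langle\mathbf M_x\cdot\mathbf M_y\rangle\pm\langle\mathbf D_x\cdot\mathbf D_y\rangle)$. By (1), both concurrences tend to $C_d$ as $\delta,T\to0$, uniformly in $R<R_c$.

The staggered magnetization is bounded by the infrared method [17,18]. Write $Q=(\pi,\dots,\pi)$ and $\mathcal E_q=\sum_i(1-\cos q_i)$. Let $B_q=N^{-1/2}\sum_xe^{iq\cdot x}M^3_x$ and $g_q=\langle B_q^\dagger B_q\rangle$.

Gaussian domination [17] requires only the form (8) and real on-site terms, the term $-M_x^3M_y^3$ being completed to $\frac12(M^3_x-M^3_y)^2$. It bounds the Duhamel function of $B_q$ by $T/(2\mathcal E_{q-Q})$ for $q\ne Q$. Rotation invariance gives

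$$\langle[B_q^\dagger,[H,B_q]]\rangle=\tfrac43u\,\mathcal E_q,\qquad u=-\langle\mathbf M_x\cdot\mathbf M_y+\delta\,\mathbf D_x\cdot\mathbf D_y\rangle,$$

and $u\le\frac54+3\delta$ by (6). The Falk–Bruch inequality [17,19] states that $g\le\frac12\sqrt{b\,c'/T}+b$, where $b$ is the Duhamel function and $c'$ is the double commutator. Hence

$$g_q\le\Big(\frac{u\,\mathcal E_q}{6\,\mathcal E_{q-Q}}\Big)^{1/2}+\frac T{2\mathcal E_{q-Q}},\qquad q\ne Q.\tag{15}$$

The sum rule $N^{-1}\sum_qg_q=2n/3$ then gives, for $T=0$ or $d\ge3$,

$$m^2\ge2n-3I_d\sqrt{u/6}-O(T),\tag{16}$$

where $I_d$ is the Brillouin zone average of $(\mathcal E_q/\mathcal E_{q-Q})^{1/2}$.

Equivalently, $I_d$ is the average of the convex function $(1-\kappa^2)^{-1/2}$ of $\kappa=d^{-1}\sum_i\cos q_i$. Writing $\kappa$ as a mean over pairs of coordinates, Jensen's inequality gives $I_d\le I_2$, and $I_2=1.393\ldots$ [18,19]. Since $2-3(1.4)\sqrt{5/24}>0.08$, we have $m^2\ge1/20$ for $R<R_c$ and small $\delta,T$. This completes the proof of the first result.

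For the second result, set $\delta=0$. The main step is to show that the triplet phase gains free energy as a power of $T$:

$$f(R,0,T)\le R-R_0-c_1T^{d+1}\qquad\text{for small }T,\tag{17}$$

with $c_1>0$. We construct a trial state that stores one random bit in the magnetization of each large box.

Let $\psi$ be the ground state of the spin-1 antiferromagnet on the torus. It is a unique singlet [20], and by (10) it is also the ground state of (2) at $R=\delta=0$. Equations (15) and (16) therefore apply to it. With $Y=\sum_x(-1)^xM^2_x$, they give, for large $L$,

$$g_q\le(\mathcal E_q/\mathcal E_{q-Q})^{1/2},\qquad\|Y\psi\|\ge N/8.$$

Following Ref. [21], put $\chi=(\psi+Y\psi/\|Y\psi\|)/\sqrt2$. Its energy exceeds that of $\psi$ by $\langle\psi,[Y,[H,Y]]\psi\rangle/(4\|Y\psi\|^2)=O(1/N)$. Odd powers of $Y$ have zero mean in $\psi$, so $\langle\chi,Y\chi\rangle=\|Y\psi\|$. Up to a phase, $\chi$ is invariant under a unit translation combined with a $\pi$ rotation about the third spin axis. Hence

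$$\langle\chi,(-1)^xM^2_x\chi\rangle\ge1/8\qquad\text{for every }x.\tag{18}$$

Tile the torus with cubes of large side $\ell$, taking $L$ to be a multiple of $4\ell$. Fix a smooth nonzero function $0\le\zeta\le\frac12$ supported in $(\frac14,\frac34)^d$. Put $\phi_0(x)=\zeta(x/\ell)$ and $\phi(x)=\phi_0(x)+\phi_0(x-e_1)$. Let $\phi_j$ be the translate of $\phi$ to cube $j$, and let $F_j=\sum_x\phi_j(x)M^3_x$.

The Fourier transforms satisfy $|\hat\phi(q)|^2\le2\mathcal E_{q-Q}|\hat\phi_0(q)|^2$, and in particular $\hat\phi(Q)=0$. The Schwarz and Parseval relations give

$$\|F_j\psi\|^2=\frac1N\sum_q|\hat\phi|^2g_q\le\Big(\frac1N\sum_q|\hat\phi|^2\mathcal E_q\Big)^{1/2}\Big(\frac2N\sum_q|\hat\phi_0|^2\Big)^{1/2}=O(\ell^{d-1}),$$

because the two brackets are $O(\ell^{d-2})$ and $O(\ell^d)$. Moreover, $\|F_jY\psi\|\le N\|F_j\psi\|+\ell^d$. For large $L$ it follows that

$$\|F_j\chi\|=O(\ell^{(d-1)/2}).\tag{19}$$

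Choose independent uniform signs $\xi_j$, set $\theta=\ell^{-(d+1)/2}$, and define

$$U_\xi=\exp\Big(-i\theta\sum_{j,x}\xi_j\phi_j(x)(-1)^xM^1_x\Big),\qquad\rho=\mathbb E\;U_\xi|\chi\rangle\langle\chi|U_\xi^\dagger .$$

Expand each rotated bond term in $\theta$. The linear term averages to zero, and the remainder is at most $16\theta^2$. The energy per rung of $\rho$ thus exceeds that of $\chi$ by at most $16d\,\ell^{-d-1}$.

To bound the entropy of $\rho$, measure the commuting observables $F_j$ in the state $U_\xi\chi$. We have

$$U_\xi^\dagger F_jU_\xi=\sum_x\phi_j(x)\big[\cos(\theta\phi_j(x))M^3_x+\xi_j\sin(\theta\phi_j(x))(-1)^xM^2_x\big].$$

By (18), the outcome satisfies $\mathbb E[\xi_jF_j]\ge\frac\theta{16}\sum_x\phi(x)^2$, which is at least a positive constant times $\ell^{(d-1)/2}$. Since $\|U_\xi^\dagger F_jU_\xi-F_j\|\le\theta\ell^d=\ell^{(d-1)/2}$, Eq. (19) gives $\mathbb E[F_j^2]=O(\ell^{d-1})$.

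Let $r_j=\mathbb E[\xi_j\mid F_j]$. Pinsker's inequality and the Schwarz inequality bound the mutual information by

$$\mathcal I(\xi_j;F_j)\ge\tfrac12\mathbb E[r_j^2]\ge\frac{\mathbb E[\xi_jF_j]^2}{2\,\mathbb E[F_j^2]}\ge c_2>0.$$

By Holevo's theorem [22], the entropy of $\rho$ is at least the mutual information between all the signs and all the outcomes. Because the signs are independent, this is at least $\sum_j\mathcal I(\xi_j;F_j)\ge c_2N\ell^{-d}$. The variational principle now gives

$$f(R,0,T)\le R-R_0+16d\,\ell^{-d-1}-c_2T\ell^{-d}.$$

The choice $\ell=\lceil32d/(c_2T)\rceil$ proves (17).

It remains to compare the two phases at $R=R_c(0,T)$. Write $\Delta=R_c-R_0$, and recall that $\eta$ is now exponentially small in $1/T$. An equilibrium state with $n\le\eta$ has entropy

$$s\le-n\ln n-(1-n)\ln(1-n)+n\ln3=O(\sqrt\eta).\tag{20}$$

For this state, (11) gives $f\ge\Delta n-O(T\sqrt\eta)$. Comparison with (17) yields $\Delta\ge\frac12c_1T^{d+1}$ for small $T$, which is (4).

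For an equilibrium state with $n\ge1-\eta$, we use (11) together with the bound $f\le0$ from the all-singlet trial state. They give

$$Ts\ge\Delta(1-\eta)\ge\tfrac14c_1T^{d+1}.\tag{21}$$

Equations (20) and (21) show that the latent heat is at least $\frac18c_1T^{d+1}$ for small $T$.

Finally, let $0<T<T'\le2T$ be small, and suppose that $R_c(0,T')\le R_c(0,T)$. At $R=R_c(0,T)$ there would then be an equilibrium state at $T$ obeying (21), and one at $T'$ obeying (20) with $\eta$ evaluated at $T'$. The second would have the smaller entropy. This is impossible, since adding the two variational inequalities gives $(T'-T)(s'-s)\ge0$. Hence $R_c(0,T)$ is strictly increasing for small $T$, and the second result follows from (14).

In summary, the transfer of entanglement from the rungs to the bonds between them, found in Ref. [1] for exact ladder ground states, occurs as a sharp transition in a Heisenberg bilayer in every dimension $d\ge2$. It requires neither zero temperature nor an exactly solvable Hamiltonian, and the restriction on the dimension is necessary at $T>0$. In the fully frustrated model the transition can be driven by heating. For $d\ge3$, heating then destroys the rung entanglement and creates Néel order at the same temperature.

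Our constants are far from optimal. The simulations of Ref. [6] place the end of the first order line near $T\simeq0.52$ for $d=2$ and $\delta=0$, and find the thermal jump at a ratio $0.7$ of diagonal to intralayer coupling. Both lie well outside the region $\eta\le1/4$. We have also not treated a uniform magnetic field, which destroys reflection positivity. It would be of interest to prove that the field-induced jump between the singlet and canted phases likewise survives at positive temperature.
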